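\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\Pone}{{\proj^1}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf F}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\HQ}{\mathcal{HQ}_\bd}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\title{Exceptional Collections on Hyperquot Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
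\maketitle

\section{Introduction}

We prove that the hyperquot scheme of every partial flag variety, in every multidegree, has a full exceptional collection. The collection is divided into blocks, one for each even cohomological degree, and these blocks lift the integral cohomology ring to the derived category. Chen's generating function for the Betti numbers counts the objects in each block.

Fix $0=s_0<s_1<\cdots<s_l<s_{l+1}=n$, and let $\F$ be the variety of flags in $\com^n$ with these dimensions. The hyperquot scheme $\HQ$ parametrizes chains of sheaves
$$A_1\subset\cdots\subset A_l\subset\oh_\Pone^n,\qquad \rk A_i=s_i,\quad \deg A_i=-d_i.$$
It is a smooth projective compactification of the space of maps $\Pone\rarr\F$ of multidegree $\bd$. We also write $A_i$ for the universal bundles on $\Pone\times\HQ$, and $\pi$ for the projection to $\HQ$.

Bertram, Ciocan-Fontanine and Kim computed quantum cohomology by intersection theory on these spaces \cite{b,cf,k}. Str{\o}mme found the Betti numbers for $l=1$ \cite{s}, and Chen found a product formula for them in general \cite{c}. Motives, intersection numbers and Yangian actions for hyperquot schemes on curves are studied in \cite{mr,osx,kau}.

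Less is known about derived categories. The case $\bd=0$ is Kapranov's theorem \cite{kap}. Toda \cite{to} and Marian and Negu\c{t} \cite{mn} decomposed the derived categories of Quot schemes of torsion quotients on curves. The cohomology of tautological bundles on Quot schemes of $\Pone$ was computed in \cite{mos,gls}. The cell decomposition in \cite{c} does not settle the question, since a torus action with finitely many fixed points is not known to give a full exceptional collection.

The sections proceed as follows.

In section \ref{quot}, we realize $\HQ$ as a variety of flags in a rigid quiver representation, and describe its diagonal as the zero scheme of a section of a vector bundle. This follows \cite{s,es,cefr}.

In section \ref{degree}, we filter the derived category by degree in the tautological bundles. We show that the filtration splits into a semiorthogonal decomposition which lifts the cohomology ring. This holds for all rigid representations of all acyclic quivers. Resolving the diagonal is the method of Beilinson and Kapranov \cite{be,kap}. The new point is that each term of the resolution has two descriptions, which bound the degree from opposite sides.

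In section \ref{torus}, we study a torus action and construct equivariant exceptional objects of controlled degree. We adapt the window method of \cite{te,hl,bfk}, measuring weights relative to degrees on the fixed locus.

In section \ref{exc}, we show that these objects project to exceptional objects of the ordinary derived category. In section \ref{gw}, we apply the filtration to Gromov--Witten invariants.

Let $D(Y)$ be the bounded derived category of coherent sheaves on a variety $Y$. Let $\cP_k\subset D(\HQ)$ be the thick subcategory generated by the tensor products of at most $k$ of the complexes $(R\pi_*A_i(m))^\vee$, $m\in\Z$. Put $\cP_k=0$ for $k<0$, and define the $k$th {\em block} by
$$\B_k=\cP_k\cap\cP_{k-1}^\perp=\{E\in\cP_k:\RHom(\cP_{k-1},E)=0\}.$$
With $N=\dim\HQ$, our main theorem is:

\begin{thm}
\label{main}
For every flag type and every multidegree:
\begin{enumerate}
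\item There is a semiorthogonal decomposition $D(\HQ)=\langle\B_N,\ldots,\B_0\rangle$, and $\B_k$ is anti-equivalent to $\B_{N-k}$.
\item Tensor product makes $\bigoplus_kK_0(\B_k)$ a graded ring isomorphic to $\bigoplus_kH^{2k}(\HQ,\Z)$.
\item Each $\B_k$ has a full exceptional collection of length $b_{2k}(\HQ)$.
\end{enumerate}
In particular, $\HQ$ has a full exceptional collection.
\end{thm}

Thus, by \cite[Theorem 1]{c}, the number of objects in $\B_k$ is the coefficient of $z^kt_1^{d_1}\cdots t_l^{d_l}$ in
\begin{equation}
\label{chen}
P_\F(z)\prod_{1\le i\le j\le l}\ \prod_{s_{i-1}<r\le s_i}
\frac{1}{(1-t_i\cdots t_jz^{s_j-r})(1-t_i\cdots t_jz^{s_{j+1}-r+1})},
\end{equation}
where $P_\F(z)=\sum_k b_{2k}(\F)z^k$.

The same filtration expresses counts of rational curves as dimensions of spaces of sections. Choose sheaves $Q_i$ on $\Pone$ of rank $s_{i+1}-s_i$ and degree $d_i-d_{i+1}$, where $d_{l+1}=0$, and set
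\begin{equation}
\label{theta}
L=\bigotimes_{i=1}^l\det R\pi_*(A_i^\vee\otimes Q_i)^{-1}.
\end{equation}
Let $S_i$ be the tautological subbundles on $\F$.

\begin{thm}
\label{gwthm}
Let $p_1,\ldots,p_r\in\Pone$ be distinct, and let $1\le j_u\le s_{i_u}$ with $\sum_uj_u=N$. The vector bundle
$$L\otimes\bigotimes_{u=1}^r\Lambda^{j_u}A_{i_u}^\vee|_{\{p_u\}\times\HQ}$$
has no higher cohomology. The dimension of its space of sections is the number of maps $\Pone\rarr\F$ of multidegree $\bd$ which send each $p_u$ into a general special Schubert variety of class $c_{j_u}(S_{i_u}^\vee)$.
\end{thm}

This is a genus zero analogue, for flag varieties, of Witten's relation between Grassmannians and the Verlinde formula \cite{w}. Section \ref{special} treats ordinary Quot schemes, complete flags, and some examples.

\section{Hyperquot Schemes}
\label{quot}

We work over $\com$, and all functors on complexes are derived. An object is {\em built from} a family of objects if it lies in the smallest strictly full triangulated subcategory containing them. The subcategory {\em generated} by the family is also closed under direct summands. For an exceptional collection the two notions agree. Exceptional collections are ordered so that $\RHom(E_\sigma,E_\tau)=0$ for $\sigma>\tau$. We write $\mathcal X\boxtimes\mathcal Y$ for the subcategory generated by exterior products of objects of $\mathcal X$ and $\mathcal Y$.

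\subsection{Flags of subrepresentations}

Fix a finite quiver without oriented cycles. For representations $W$ and $V$, the commutator with the structure maps gives a linear map
\begin{equation}
\label{ringel}
\bigoplus_v\Hom(W_v,V_v)\rarr\bigoplus_{v\rarr w}\Hom(W_v,V_w)
\end{equation}
with kernel $\Hom(W,V)$ and cokernel $\Ext^1(W,V)$. We call $V$ {\em rigid} if $\Ext^1(V,V)=0$.

For a sequence $\be=(e_1,\ldots,e_l)$ of dimension vectors, let $Y(V,\be)$ be the projective scheme of chains of subrepresentations
$$0=U_0\subset U_1\subset\cdots\subset U_l\subset U_{l+1}=V,\qquad \dim U_i=e_i.$$
It carries vector bundles $G_{i,v}=U_{i,v}/U_{i-1,v}$, of ranks $g_{i,v}$.

For filtered vector bundles $E$ and $E'$, let $\Hom^+(E,E')$ be the quotient of $\Hom(E,E')$ by the subbundle of maps preserving the filtrations. It has a filtration with factors $\Hom(\mathrm{gr}_iE,\mathrm{gr}_jE')$ for $i<j$.

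Suppose $\Ext^1(W,V)=0$. On $Y(W,\mathbf f)\times Y(V,\be)$, the map (\ref{ringel}) sends filtered maps to filtered maps. It therefore induces a surjection of quotients, whose kernel is a vector bundle $\T(W,V)$:
\begin{equation}
\label{T}
0\rarr\T(W,V)\rarr\bigoplus_v\Hom^+(W_v,V_v)\rarr\bigoplus_{v\rarr w}\Hom^+(W_v,V_w)\rarr0.
\end{equation}
This sequence is equivariant for $\mathrm{Aut}(W)\times\mathrm{Aut}(V)$. A homomorphism $W\rarr V$ gives a section of $\T(W,V)$, which vanishes exactly where the homomorphism preserves the filtrations.

Taking determinants in (\ref{T}), we get $\det\T(W,V)^\vee=L_{W,V}\boxtimes M_{W,V}$ equivariantly, with
\begin{equation}
\label{L}
L_{W,V}=\bigotimes_{i<j}\Big(\bigotimes_v(\det G_{i,v})^{g_{j,v}}\otimes\bigotimes_{v\rarr w}(\det G_{i,v})^{-g_{j,w}}\Big).
\end{equation}
Here the bundles belong to the first factor and the exponents to the second.

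\begin{prop}
\label{diag}
Let $V$ be rigid and $Y=Y(V,\be)$ nonempty. Write $\T=\T(V,V)$ on $Y\times Y$, and put $L=L_{V,V}$, $M=M_{V,V}$ and $N=\rk\T$. Then $Y$ is smooth of pure dimension $N$, its tangent bundle is the restriction of $\T$ to the diagonal $\Delta$, and $\omega_Y=L\otimes M$. There is an $\mathrm{Aut}(V)$-equivariant resolution
$$0\rarr\Lambda^N\T^\vee\rarr\cdots\rarr\T^\vee\rarr\oh\rarr\oh_\Delta\rarr0.$$
\end{prop}

\bpf
Let $\Pi$ be the product of the flag varieties of the spaces $V_v$. The structure maps of $V$ give a section of $\xi=\bigoplus_{v\rarr w}\Hom^+(V_v,V_w)$ on $\Pi$ with zero scheme $Y$. Up to sign, its derivative along $Y$ is the surjection in (\ref{T}). This gives smoothness and the formulas for the tangent and canonical bundles. The identity of $V$ gives a section of $\T$ with zero scheme $\Delta$. Since $\Delta$ has codimension $N$, the Koszul complex is a resolution.
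\epf

\subsection{The Kronecker quiver}

For the sake of induction, we now allow $0\le s_1\le\cdots\le s_l\le n$ in the definition of $\HQ$. Fix $m\ge1$ with $m\ge d_i$ for all $i$. To a bundle $A$ on $\Pone$ attach the Kronecker representation
$$K(A)=\big(H^0(A(m-1))\rightrightarrows H^0(A(m))\big).$$
By \cite{be}, $K$ identifies the bundles whose summands have degree at least $-m$ with the preprojective representations, and preserves $\Hom$ and $\Ext^1$ between them. In particular $V=K(\oh^n)$ is rigid.

\begin{prop}
\label{kron}
The functor $K$ gives an isomorphism $\HQ\cong Y(V,\be)$, where $e_i=(s_im-d_i,\ s_i(m+1)-d_i)$.
\end{prop}

\bpf
Every summand of $A_i$ has degree between $-d_i$ and $0$. So $A_i$ is $m$-regular, and $K$ defines a closed embedding $\HQ\rarr Y(V,\be)$. The target is smooth, so it suffices to prove surjectivity.

A subrepresentation of $V$ is preprojective. If its dimension vector is $e_i$, it therefore comes from a map $A\rarr\oh^n$, with $A$ of rank $s_i$ and degree $-d_i$, which is injective on $H^0(A(m))$. A nonzero kernel would have degree at most $-m-1$, while the image has degree at most $0$. This contradicts $d_i\le m$, so the map is injective. Inclusions of subrepresentations give inclusions of subsheaves because $K$ is fully faithful.
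\epf

\section{A decomposition by degree}
\label{degree}

Let $V$ be any rigid representation, and keep the notation of Proposition \ref{diag}. A {\em monomial of degree $k$} is a bundle
$$P=\bigotimes_{i,v}\mathbb S_{\mu_{i,v}}G_{i,v}^\vee,\qquad\sum|\mu_{i,v}|=k,$$
where the $\mu_{i,v}$ are partitions and $\mathbb S_\mu$ is the Schur functor. Monomials always carry their natural equivariant structure. A tensor product of monomials is a direct sum of monomials, and the degrees add.

Let $\cP_k=\cP_k(Y)$ be generated by the monomials of degree at most $k$, and let $\B_k=\cP_k\cap\cP_{k-1}^\perp$. Then $\cP_j\otimes\cP_k\subset\cP_{j+k}$. Equivalently, $\cP_k$ is generated by the tensor products of at most $k$ of the bundles $U_{i,v}^\vee$. Any two consecutive line bundles generate $D(\Pone)$, so for $\HQ$ this agrees with the definition in the introduction.

Define
$$\Phi_k(E)=p_{2*}(p_1^*E\otimes\Lambda^k\T^\vee)[k].$$
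The following theorem contains the first two parts of Theorem \ref{main}.

\begin{thm}
\label{general}
Let $Y$ be a variety of flags in a rigid representation.
\begin{enumerate}
\item We have $D(Y)=\langle\B_N,\ldots,\B_0\rangle$ and $\cP_k=\langle\B_k,\ldots,\B_0\rangle$. The projection to $\B_k$ is $\Phi_k$. The duality $E\mapsto M\otimes E^\vee$ exchanges $\B_k$ and $\B_{N-k}$.
\item The graded ring $\bigoplus_kK_0(\cP_k)/K_0(\cP_{k-1})=\bigoplus_kK_0(\B_k)$ is isomorphic to $\bigoplus_k H^{2k}(Y,\Z)$.
\item If $P_1$ and $P_2$ are monomials of degree $k$, every torus in $\mathrm{Aut}(V)$ acts trivially on $\Ext^*(\Phi_kP_1,\Phi_kP_2)$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas.

\begin{lem}
\label{van}
Let $P$ be a monomial of degree $k$. If $k<N$, then $H^*(Y,L\otimes P)=0$. If $k=N$, every torus in $\mathrm{Aut}(V)$ acts trivially on $H^*(Y,L\otimes P)$.
\end{lem}

\begin{lem}
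\label{two}
Suppose $\Ext^1(W,V)=0$, and let $r=\rk\T(W,V)$. For $0\le k\le r$, the bundle $\Lambda^k\T(W,V)^\vee$ is built equivariantly from each of the following families:
\begin{enumerate}
\item[(a)] the bundles $P^\vee\boxtimes P'$, with $P,P'$ monomials of degree $k$;
\item[(b)] the bundles $(L_{W,V}\otimes P)\boxtimes(M_{W,V}\otimes P'^\vee)$, with $P,P'$ monomials of degree $r-k$.
\end{enumerate}
\end{lem}

\noindent{\em Proof of Lemma \ref{van}.}
First consider a flag variety $X$ of a vector space $E$ of dimension $t$, with tautological quotients $G_i$ of rank $g_i$. Put $q_i=\sum_{j>i}g_j$ and $L_X=\bigotimes_i(\det G_i)^{q_i}$. We apply Bott's theorem \cite{bott} to $L_X\otimes\bigotimes_i\mathbb S_{\mu_i}G_i^\vee$.

The $i$th group of entries of its weight is $\mu_i-(q_i,\ldots,q_i)$. After adding $\rho=(t-1,\ldots,1,0)$, this group becomes $\mu_i+(g_i-1,\ldots,1,0)$. All these entries are nonnegative. If two are equal, the cohomology vanishes. Otherwise, sorting them and subtracting $\rho$ gives a partition $\nu$, and the cohomology is $\mathbb S_\nu E^\vee$, with
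$$|\nu|=\sum_i|\mu_i|-\dim X.$$
So the cohomology is zero if $\sum|\mu_i|<\dim X$, and $GL(E)$ acts trivially on it if $\sum|\mu_i|=\dim X$.

Now resolve $\oh_Y$ on $\Pi$ by the Koszul complex $\Lambda^\bullet\xi^\vee$. The bundle $\xi^\vee$ has a filtration with factors $G_{i,v}\otimes G_{j,w}^\vee$, for arrows $v\rarr w$ and $i<j$. By the Cauchy formula, for every $a$,
$$\Lambda^a(G_{i,v}\otimes G_{j,w}^\vee)\otimes(\det G_{i,v})^{-g_{j,w}}$$
is a sum of monomials of degree $g_{i,v}g_{j,w}$. These determinants are exactly the factors attached to arrows in (\ref{L}). The remaining factors form the product $L_\Pi$ of the bundles $L_X$.

Hence each $L\otimes P\otimes\Lambda^a\xi^\vee$ has a filtration with factors $L_\Pi\otimes P'$, where $P'$ is a monomial of degree
$$k+\rk\xi=k-N+\dim\Pi.$$
By the K\"unneth formula, such a factor has cohomology only if its degree at each vertex is at least the dimension of the flag variety at that vertex. This is impossible for $k<N$. For $k=N$ it forces equality at every vertex, so the action is trivial. The Koszul complex is $\mathrm{Aut}(V)$-equivariant, and the lemma follows.
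\epf

\noindent{\em Proof of Lemma \ref{two}.}
Write (\ref{T}) as $0\rarr\T\rarr T^0\rarr T^1\rarr0$. Then $\Lambda^k\T^\vee$ has a resolution with terms $\Sym^j(T^1)^\vee\otimes\Lambda^{k-j}(T^0)^\vee$. Both $(T^0)^\vee$ and $(T^1)^\vee$ have filtrations with factors of the form $G\boxtimes G'^\vee$. The Cauchy formulas give (a). For (b), use $\Lambda^k\T^\vee=\det\T^\vee\otimes\Lambda^{r-k}\T$ and the dual of (a).
\epf

\noindent{\em Proof of Theorem \ref{general}.}
(1) By Proposition \ref{diag}, every $E\in D(Y)$ has a filtration with successive factors $\Phi_0E,\ldots,\Phi_NE$. The two parts of Lemma \ref{two} show that
$$\Phi_kE\in\cP_k\cap(M\otimes\cP_{N-k}^\vee).$$
For monomials $P$ and $P'$, Serre duality gives
\begin{equation}
\label{serre}
\Ext^i(P,M\otimes P'^\vee)=H^{N-i}(Y,L\otimes P\otimes P')^\vee.
\end{equation}
By Lemma \ref{van}, it follows that $M\otimes\cP_{N-k}^\vee\subset\cP_{k-1}^\perp$. So $\Phi_kE\in\B_k$.

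The blocks are semiorthogonal by definition. We therefore have a semiorthogonal decomposition with projections $\Phi_k$. Lemmas \ref{two}(b) and \ref{van} give $\Phi_j\cP_k=0$ for $j>k$, which proves the formula for $\cP_k$. We have also shown that $\B_k=\cP_k\cap(M\otimes\cP_{N-k}^\vee)$, which proves the duality.

(3) The fiber of $P_1\rarr\Phi_kP_1$ lies in $\cP_{k-1}$, so
$$\Ext^*(\Phi_kP_1,\Phi_kP_2)=\Ext^*(P_1,\Phi_kP_2).$$
By Lemma \ref{two}(b), $\Phi_kP_2$ is built equivariantly from objects
$$H^*(Y,L\otimes P\otimes P_2)\otimes M\otimes P'^\vee,\qquad\deg P=\deg P'=N-k.$$
By Lemma \ref{van} and (\ref{serre}), the torus acts trivially on the first factor and on $\Ext^*(P_1,M\otimes P'^\vee)$.

(2) Take a set of $g_{i,v}$ variables for each pair $(i,v)$. Let $R_k$ be the group of homogeneous integral polynomials of degree $k$ which are symmetric in each set. A polynomial $f\in R_k$ can be evaluated on the Chern roots of the bundles $G_{i,v}^\vee$ in cohomology, or on their line bundle roots in $K$-theory. Call the results $f^H$ and $f^K$. Products of Schur polynomials give the classes of monomials.

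We claim that
\begin{equation}
\label{pair}
\chi(Y,L\otimes f^K)=\int_Yf^H\qquad\mbox{for } f\in R_N.
\end{equation}
On a flag variety $X$, the localization formulas express both sides as the same constant rational function. It is the sum of $f/\prod(x-x')$ over the torus fixed points, where $x,x'$ run over the roots of $G_i^\vee,G_j^\vee$ with $i<j$. Indeed, $L_X$ converts each denominator $1-x'/x$ into $x-x'$. The same holds on $\Pi$. Now let $\epsilon=\prod(x-x')$ be the polynomial with $\epsilon^H=c_{\rm top}(\xi)$. By (\ref{L}),
$$L\otimes\sum_a(-1)^a\Lambda^a\xi^\vee=L_\Pi\otimes\epsilon^K.$$
So (\ref{pair}) is the formula on $\Pi$ for the polynomial $\epsilon f$.

The map $R_k\rarr K_0(\cP_k)/K_0(\cP_{k-1})$ is surjective by Lemma \ref{two}(a). Its kernel consists of the $f$ with $\chi(L\otimes f^Kg^K)=0$ for all $g\in R_{N-k}$. This condition is necessary by Lemma \ref{van}. It is sufficient because Lemma \ref{two}(b) then gives $\Phi_kf^K=0$.

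In cohomology we argue as in \cite{es}. By (\ref{T}), $[\Delta]=c_N(\T)$ is a sum of classes $g^H\boxtimes h^H$. Every class $\alpha$ therefore equals $\sum(\int\alpha g^H)h^H$. So $R_k\rarr H^{2k}(Y,\Z)$ is surjective, and its kernel consists of the $f$ with $\int f^Hg^H=0$ for all $g\in R_{N-k}$. The two kernels agree by (\ref{pair}), and both maps are multiplicative.
\epf

\section{A Torus Action}
\label{torus}

Let $V=V'\oplus V''$ be rigid, and let $Y=Y(V,\be)$. Let $\Gamma=\com^*$ act with weight $-1$ on $V'$ and trivially on $V''$. We write $D_\Gamma$ for equivariant derived categories, $\RHom_\Gamma$ for the invariant part of $\RHom$, and $E\{w\}$ for the twist of $E$ by the character of weight $w$.

\subsection{Fixed points}

The fixed locus is the disjoint union of the nonempty products
$$Z=Y'\times Y''=Y(V',\be')\times Y(V'',\be''),\qquad\be'+\be''=\be.$$
Order these so that the sum of the entries of $\be''$ is nondecreasing. Let
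$$S_Z=\{U_\bullet:\dim(U_i\cap V'')=e_i''\mbox{ for all }i\},\qquad Y_Z=\bigcup_{Z_1\le Z}S_{Z_1}.$$
By semicontinuity, $Y_Z$ is open in $Y$ and the inclusion $\iota:S_Z\rarr Y_Z$ is closed.

The limit as $t\rarr0$ is the map $q:S_Z\rarr Z$ which sends $U_\bullet$ to its image in $V'$ and its intersection with $V''$. Thus $S_Z$ is a Bia{\l}ynicki-Birula stratum. It is smooth, and $q$ is an affine bundle \cite{bb}.

The normal bundle of $Z$ is $N^+\oplus N^-$, where $N^+=\T(V',V'')$ has weight $1$ and $N^-=\T(V'',V')$ has weight $-1$. The first is tangent to the fibers of $q$, and the second is normal to $S_Z$. Put
$$\lambda=\rk N^-,\qquad \ell=L_{V'',V'}^{-1},\qquad E^!_Z=E|_Z\otimes\det N^-[-\lambda].$$
Here $\ell$ is a line bundle on $Y''$, and $\det N^-$ is the product of $\ell$ with a line bundle from $Y'$.

We recall the basic computation of the window method \cite{te,hl}.

\begin{lem}
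\label{loc}
For $E,F\in D_\Gamma(Y)$, the fiber of the restriction of $\RHom_\Gamma(E,F)$ from $Y_Z$ to $Y_Z\setminus S_Z$ has a finite filtration with factors
$$\RHom_\Gamma\big(E|_Z\otimes\Sym^iN^+\otimes\Sym^j(N^-)^\vee,\ F^!_Z\big),\qquad i,j\ge0.$$
\end{lem}

\bpf
The fiber is the invariant part of the local cohomology of $E^\vee\otimes F$ along $S_Z$. If $\mathcal N$ is the normal bundle of $S_Z$, the filtration by order of pole has factors
$$H^*\big(S_Z,\ E^\vee\otimes F\otimes\det\mathcal N\otimes\Sym^j\mathcal N\big)[-\lambda].$$
Push forward by the affine map $q$, and filter by powers of the ideal of $Z$. The graded pieces of these powers are $\Sym^i(N^+)^\vee$, so we obtain the stated factors. Both $N^-$ and $(N^+)^\vee$ have weight $-1$, so only finitely many pairs $(i,j)$ contribute in weight zero.
\epf

\subsection{Indices}

For the rest of this section we assume:
\begin{itemize}
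\item[$(*)$] For each $Z=Y'\times Y''$, all blocks of $Y'$ and $Y''$ have full exceptional collections.
\end{itemize}
Fix such collections. An {\em index} is a tuple $\sigma=(w,Z,E',E'')$, where $w\in\Z$, and $E'\in\B_a(Y')$ and $E''\in\B_b(Y'')$ are members of the chosen collections. We call $w$ the {\em height} of $\sigma$, and put
$$\deg\sigma=w+a+b+\lambda,\qquad C_\sigma=\big(E'\boxtimes(E''\otimes\ell)\big)\{w+a\}\in D_\Gamma(Z).$$

Order the indices by $w$, then by $Z$, then by $a$, and finally by the lexicographic order of $(E',E'')$ in the exceptional collections of $\B_a(Y')$ and $D(Y'')$.

For fixed $Z$, the $C_\sigma$ form an infinite full exceptional collection in $D_\Gamma(Z)$. Indeed, $\RHom_\Gamma(C_\sigma,C_\tau)\ne0$ requires $w_\sigma+a_\sigma=w_\tau+a_\tau$ and $a_\sigma\ge a_\tau$. So either $w_\sigma<w_\tau$, or both $w$ and $a$ agree, and in either case $\sigma\le\tau$.

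Every $F\in D_\Gamma(Z)$ therefore has a canonical finite filtration with factors $m_\sigma(F)\otimes C_\sigma$. The multiplicity $m_\sigma$ is an exact functor to complexes of vector spaces. We say that $\sigma$ {\em occurs} in $F$ if $m_\sigma(F)\ne0$. If no index larger than $\sigma$ occurs, then $m_\sigma(F)=\RHom_\Gamma(C_\sigma,F)$.

\begin{lem}
\label{raise}
Let $R$ be a direct summand of a tensor product of $i>0$ factors, each equal to $N^+$ or $(N^-)^\vee$. Only indices larger than $\sigma$ occur in $C_\sigma\otimes R$, and only indices smaller than $\sigma$ occur in $C_\sigma\otimes R^\vee$.
\end{lem}

\bpf
By (\ref{T}), $R$ has weight $i$ and lies in $\cP_i(Y')\boxtimes D(Y'')$. An index $\tau$ occurring in $C_\sigma\otimes R$ thus has $w_\tau+a_\tau=w+a+i$ and $a_\tau\le a+i$. Hence $w_\tau\ge w$, and equality forces $a_\tau>a$.

By adjunction, $\cP_{a-1}^\perp\otimes\cP_i^\vee\subset\cP_{a-i-1}^\perp$ on $Y'$. An index $\tau$ occurring in $C_\sigma\otimes R^\vee$ thus has $w_\tau+a_\tau=w+a-i$ and $a_\tau\ge a-i$. Hence $w_\tau\le w$, and equality forces $a_\tau<a$.
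\epf

Let $\cQ_k\subset D_\Gamma(Y)$ consist of the objects built from the bundles $P\{w\}$, where $P$ is a monomial, $w\ge0$ and $w+\deg P\le k$. Then $\cQ_j\otimes\cQ_k\subset\cQ_{j+k}$.

\begin{lem}
\label{bounds}
Let $E\in\cQ_k$. Every index occurring in $E|_Z$ has nonnegative height. Every index occurring in $E^!_Z$ has degree at most $k$.
\end{lem}

\bpf
On $Z$, each $G_{i,v}^\vee$ is the sum of the corresponding bundle of $Y'$, in weight $1$, and that of $Y''$, in weight $0$. So the part of $E|_Z$ of weight $j$ lies in $\cP_j(Y')\boxtimes\cP_{k-j}(Y'')$. An index occurring there has $w+a=j$ and $a\le j$, so $w\ge0$.

The part of $E^!_Z$ of weight $j$ lies in $D(Y')\boxtimes(\ell\otimes\cP_{k-j-\lambda}(Y''))$. An index occurring there has $w+a=j$ and $b\le k-j-\lambda$.
\epf

\subsection{Standard objects}

An object $\Theta\in D_\Gamma(Y)$ is {\em standard of index} $\sigma=(w,Z,E',E'')$ if:
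\begin{enumerate}
\item $\Theta|_{Y_Z}\cong\iota_*q^*C_\sigma$;
\item for $Z_1>Z$, only heights at least $w$ occur in $\Theta|_{Z_1}$, and only heights less than $w$ occur in $\Theta^!_{Z_1}$.
\end{enumerate}
Twisting a standard object by $\{1\}$ gives a standard object of height one greater.

\begin{lem}
\label{hom}
Let $\Theta$ be standard of index $\sigma=(w,Z,E',E'')$. Let $F\in D_\Gamma(Y)$, and suppose that no index larger than $\sigma$ occurs in $F^!_{Z_1}$ for any $Z_1\ge Z$. Then
$$\RHom_\Gamma(\Theta,F)\cong m_\sigma(F^!_Z).$$
Standard objects with distinct indices form an exceptional collection in $D_\Gamma(Y)$.
\end{lem}

\bpf
For $Z_1<Z$ we have $\Theta|_{Z_1}=0$. The complex $\Theta|_Z$ has a filtration with factors $C_\sigma\otimes\Lambda^i(N^-)^\vee[i]$. For $Z_1>Z$, only indices larger than $\sigma$ occur in $\Theta|_{Z_1}$.

Apply Lemma \ref{loc} to all the strata. By Lemma \ref{raise}, every contribution other than $\RHom_\Gamma(C_\sigma,F^!_Z)$ consists of maps from indices larger than $\sigma$ to indices at most $\sigma$. These vanish, which proves the formula.

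The complex $\Theta^!_Z$ has a filtration with factors $C_\sigma\otimes\Lambda^iN^-[-i]$. By Lemma \ref{raise} and condition (2), no index larger than $\sigma$ occurs in any $\Theta^!_{Z_1}$, and $m_\sigma(\Theta^!_Z)=\com$. The last assertion now follows from the formula.
\epf

\begin{prop}
\label{std}
For each index $\sigma$ of height zero there is a standard object $\Theta_\sigma\in\cQ_{\deg\sigma}$. Every object of $\cQ_k$ is built from the $\Theta_\sigma\{w\}$ with $w\ge0$ and $w+\deg\sigma\le k$.
\end{prop}

\bpf
We use descending induction on $Z$. Suppose the objects have been constructed for all $Z_1>Z$. By twisting, we then have a standard object $\Theta_\tau\in\cQ_{\deg\tau}$ for every index $\tau$ of nonnegative height on any such $Z_1$.

\vspace{2ex}\noindent
1. {\em Reduction along the later strata.}
Call $F\in\cQ_k$ {\em reduced} if only negative heights occur in $F^!_{Z_1}$ for all $Z_1>Z$. Suppose $F$ is not reduced, and let $\tau$ be the largest index occurring in these complexes. It has nonnegative height, and $\deg\tau\le k$ by Lemma \ref{bounds}. So the cone $F_1$ of
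$$\RHom_\Gamma(\Theta_\tau,F)\otimes\Theta_\tau\rarr F$$
lies in $\cQ_k$. It agrees with $F$ on $Y_Z$.

No index larger than $\tau$ occurs in $(F_1)^!_{Z_1}$ for $Z_1>Z$. Since $\RHom_\Gamma(\Theta_\tau,F_1)=0$, Lemma \ref{hom} shows that $\tau$ does not occur either. There are finitely many indices of nonnegative height below $\tau$. After finitely many steps we therefore reach a reduced object.

The reduced objects form a triangulated subcategory of $\cQ_k$. By Lemmas \ref{loc}, \ref{raise} and \ref{bounds}, restriction to $Y_Z$ is fully faithful on it. Consequently the essential image $\mathcal I_k$ of $\cQ_k$ in $D_\Gamma(Y_Z)$ is a triangulated subcategory, and each of its objects has a reduced extension.

Let $\sigma=(0,Z,E',E'')$ have degree $k=a+b+\lambda$. A reduced extension of $\iota_*q^*C_\sigma$ is standard. So it suffices to show that $\iota_*q^*C_\sigma\in\mathcal I_k$.

\vspace{2ex}\noindent
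2. {\em An object attached to $E''$.}
Let $\Gamma$ act on $Y''\times Y$ through the second factor. The inclusion $V''\rarr V$ gives an invariant section of $\T(V'',V)$, a bundle of rank $\dim Y''+\lambda$. Let $\mathcal K$ be its Koszul complex, and set
$$\Theta''=p_{2*}\big(p_1^*(E''\otimes\ell)\otimes\mathcal K\big).$$
By Lemma \ref{two}(a), the term $\Lambda^j\T(V'',V)^\vee$ contributes an object of $\cQ_j$. By (\ref{L}), $L_{V'',V}\otimes\ell=L_{V'',V''}$. So Lemma \ref{two}(b) builds the same contribution from objects with a tensor factor
$$H^*(Y'',L_{V'',V''}\otimes E''\otimes P),\qquad\deg P=\dim Y''+\lambda-j.$$
By Lemma \ref{van}, these vanish for $j>b+\lambda$. Hence $\Theta''\in\cQ_{b+\lambda}$.

The section vanishes at the pairs with $U_i''\subset U_i\cap V''$ for all $i$. By the choice of ordering, its zero set over $Y_Z$ is the graph of the map $S_Z\rarr Y''$. At a point of this graph over $Z$, its derivative along $Y$ is, up to sign, the projection of $\T(V,V)$ onto the summand $\T(V'',V)$. So the section is transverse there. Transversality is an open and $\Gamma$-invariant condition, and every point of the graph has its limit over $Z$. The section is therefore transverse along the whole graph, and
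$$\Theta''|_{Y_Z}\cong\iota_*q^*\big(\oh\boxtimes(E''\otimes\ell)\big).$$

\vspace{2ex}\noindent
3. {\em An object attached to $E'$.}
Let $\Gamma$ act on $Y'\times Y$, and on $\T(V',V)$, through the second factor only. Set
$$\Theta'=p_{2*}\big(p_1^*E'\otimes\Lambda^a\T(V',V)^\vee\big)[a].$$
By Lemma \ref{two}(a), $\Theta'\in\cQ_a$.

Over $S_Z$, the sequence $0\rarr V''\rarr V\rarr V'\rarr0$ is exact on each step of the flags. So on $Y'\times S_Z$ there is an exact sequence
$$0\rarr\T(V',V'')\rarr\T(V',V)\rarr\T(V',V')\rarr0.$$
Its outer terms are pulled back from $Y'\times Z$, where they have weights $0$ and $-1$. Taking exterior powers, we find that $\Theta'|_{S_Z}$ has a filtration with factors $q^*B_c\{c\}$, $0\le c\le a$. Here $B_c$ is the image of $E'$ under the integral functor with kernel
$$\Lambda^c\T(V',V')^\vee\otimes\Lambda^{a-c}\T(V',V'')^\vee[a].$$
Thus $B_a=\Phi_a(E')\boxtimes\oh=E'\boxtimes\oh$. By Lemma \ref{two}(a), $B_c$ is built from objects $\Phi_c(E'\otimes P^\vee)\boxtimes P'$ with $\deg P'=a-c$. So $B_c\in\B_c(Y')\boxtimes\cP_{a-c}(Y'')$.

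\vspace{2ex}\noindent
4. {\em Conclusion.}
The product $\Theta'\otimes\Theta''$ lies in $\cQ_k$. Its restriction to $Y_Z$ has a filtration with factors
$$\iota_*q^*\big(B_c\otimes(\oh\boxtimes(E''\otimes\ell))\big)\{c\},\qquad 0\le c\le a.$$
The factor with $c=a$ is $\iota_*q^*C_\sigma$. A factor with $c<a$ is built from objects $\iota_*q^*C_\tau$, where $\tau$ has height zero, $a_\tau=c$ and $\deg\tau\le k$. By induction on $a$, these lie in $\mathcal I_k$. Hence so does $\iota_*q^*C_\sigma$. This completes the construction of the $\Theta_\sigma$.

Finally, apply the reduction of step 1 along all the strata to any $F\in\cQ_k$. It uses only the objects listed in the proposition. It ends with an object $F_0\in\cQ_k$ such that only negative heights occur in any $(F_0)^!_Z$. By Lemmas \ref{loc}, \ref{raise} and \ref{bounds}, $\RHom_\Gamma(F_0,F_0)=0$. So $F_0=0$.
\epf

\section{Exceptional collections}
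\label{exc}

The objects $\Theta_\sigma$ need not be exceptional in $D(Y)$, because they can have extensions of nonzero weight. Theorem \ref{general}(3) shows that these extensions disappear on projecting to a block.

We use the following standard fact. Given a finite exceptional collection, let $\mathcal C$ be generated by a subcollection. Then the projections of the remaining objects to $\mathcal C^\perp$ form an exceptional collection. Indeed, they are the objects obtained by moving the subcollection to the right end by mutations.

\begin{prop}
\label{split}
Let $V=V'\oplus V''$ be rigid, and suppose that $(*)$ holds for $Y=Y(V,\be)$. Then the objects $\Phi_k\Theta_\sigma$, for $\sigma$ of height zero and degree $k$, form a full exceptional collection in $\B_k(Y)$.
\end{prop}

\bpf
For each such $\sigma$, the fiber of $\Theta_\sigma\rarr\Phi_k\Theta_\sigma$ is built equivariantly from the $\Phi_j\Theta_\sigma$ with $j<k$. By Lemma \ref{two}(a), it is built from twists of monomials of degree less than $k$. By Proposition \ref{std}, all these fibers lie in a subcategory $\mathcal C\subset D_\Gamma(Y)$ generated by finitely many objects $\Theta_\tau\{w\}$, with $w\in\Z$ and with $\tau$ of height zero and degree less than $k$.

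On forgetting the action, $\mathcal C$ maps into $\cP_{k-1}$. So $\Phi_k\Theta_\sigma$ lies in $\mathcal C^\perp$, and is the projection of $\Theta_\sigma$ to $\mathcal C^\perp$. By Lemma \ref{hom} and the fact above, the $\Phi_k\Theta_\sigma$ form an exceptional collection in $D_\Gamma(Y)$.

The functor $\Phi_k$ kills all the generators of $\cQ_k$ except the untwisted monomials of degree $k$. By Theorem \ref{general}(3), $\Gamma$ therefore acts trivially on $\Ext^*(\Phi_k\Theta_\sigma,\Phi_k\Theta_{\sigma'})$. Hence the collection is exceptional in $D(Y)$. It generates $\Phi_k\cP_k=\B_k$ by Proposition \ref{std}.
\epf

\noindent{\em Proof of Theorem \ref{main}.}
Parts (1) and (2) follow from Proposition \ref{kron} and Theorem \ref{general}. The length of a full exceptional collection in $\B_k$ is then determined by (2). We prove that such collections exist by induction on $n$, allowing weakly increasing ranks $s_i$.

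Let $n=1$, and let $A_h,\ldots,A_l$ be the sheaves of rank one. They are the ideal sheaves of a nested sequence of divisors. Taking successive differences gives
$$\HQ=\prod_{i=h}^l\proj^{n_i},\qquad n_i=d_i-d_{i+1},\quad d_{l+1}=0.$$
Let $H_i$ be the hyperplane bundle of the $i$th factor, and put $X_i=H_i\otimes\cdots\otimes H_l$ and $X_{l+1}=\oh$. The universal bundles are $A_i=\oh(-d_i)\boxtimes X_i^{-1}$. So $\cP_k$ is generated by the line bundles $X^c=\bigotimes X_i^{c_i}$ with $c_i\ge0$ and $|c|=\sum c_i\le k$.

The $X^c$ with $0\le c_i\le n_i$ form an exceptional collection in lexicographic order. Indeed, suppose $c>c'$ first differ at $i$. Then $X^{c'-c}$ has degree between $-n_i$ and $-1$ on $\proj^{n_i}$, so it has no cohomology.

The Koszul complex on $\proj^{n_i}$ builds $X_i^{n_i+1}$ from the bundles $X_i^jX_{i+1}^{n_i+1-j}$ with $0\le j\le n_i$. Applying this for $i=h,\ldots,l$ in turn reduces all exponents to the range $c_i\le n_i$, without increasing $|c|$. So $\cP_k$ is generated by the members of the collection with $|c|\le k$. By the fact on mutations, the $\Phi_kX^c$ with $|c|=k$ form a full exceptional collection in $\B_k$.

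For $n>1$, take $V'=K(\oh)$ and $V''=K(\oh^{n-1})$. A $\Gamma$-fixed point of $\HQ$ is a chain of subsheaves $A_i'\oplus A_i''$, and both summands have degree at least $-d_i$. By Proposition \ref{kron}, with the same $m$, each $Z$ is a product of hyperquot schemes of $\oh$ and $\oh^{n-1}$. So $(*)$ holds by induction, and Proposition \ref{split} completes the proof.
\epf

\noindent{\em Remark.} We do not claim that the collection is strong, or that its objects are vector bundles. For a general rigid representation, Proposition \ref{split} reduces the existence of full exceptional collections in the blocks to the case of its indecomposable summands, which we leave open.

\section{Gromov--Witten invariants}
\label{gw}

The line bundle (\ref{theta}) is the bundle $L$ of Proposition \ref{diag}. To see this, fix a point $y\in\HQ$ and let $Q_i=A_{i+1}(y)/A_i(y)$, with $A_{l+1}=\oh^n$. By (\ref{T}) and Beilinson's equivalence, the restriction of $\T$ to $\HQ\times\{y\}$ has class $\sum_iR\pi_*(A_i^\vee\otimes Q_i)$ in $K$-theory. This class depends only on the ranks and degrees of the $Q_i$.

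Write $E_u=A_{i_u}^\vee|_{\{p_u\}\times\HQ}$. Choose general subspaces $W_u\subset(\com^n)^\vee$ of dimension $s_{i_u}-j_u+1$, and let $\Omega_u\subset\HQ$ be the locus where $W_u\otimes\oh\rarr E_u$ is not injective. We use the moving lemma of \cite{b,cf,k}. It says that when the $p_u$ are distinct and $\sum j_u=N$, the intersection of the $\Omega_u$ is finite and consists of maps, and the number of these maps is $\int_{\HQ}\prod_uc_{j_u}(E_u)$.

\vspace{2ex}
\noindent{\em Proof of Theorem \ref{gwthm}.}
Put $i=i_u$ and $j=j_u$. Multiplication by a linear form vanishing at $p_u$ gives, after dualizing, an exact sequence
$$0\rarr E_u\rarr(\pi_*A_i(m))^\vee\rarr(\pi_*A_i(m-1))^\vee\rarr0.$$
Hence $\Lambda^aE_u\in\cP_a$ for all $a$. Moreover, one polynomial $f\in R_j$ satisfies both $f^K=[\Lambda^jE_u]$ and $f^H=c_j(E_u)$. It is the part of degree $j$ in $\prod(1+x)/\prod(1+x')$, where $x$ and $x'$ run over the roots of the middle and right terms. By (\ref{pair}), the Euler characteristic of the bundle in the theorem is $\int\prod_uc_{j_u}(E_u)$.

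It remains to prove the vanishing. Consider the complex
$$\Sym^jW_u\otimes\oh\rarr\cdots\rarr W_u\otimes\Lambda^{j-1}E_u\rarr\Lambda^jE_u$$
in degrees $-j,\ldots,0$. Outside $\Omega_u$ it resolves the $j$th exterior power of a bundle of rank $j-1$, so it is exact there.

The tensor product $\mathcal E$ of these complexes over all $u$ is a complex of vector bundles in degrees $-N,\ldots,0$. Its cohomology has finite support. Since $\HQ$ is smooth of dimension $N$, the acyclicity lemma \cite{ps} shows that $\mathcal E$ resolves a sheaf of finite length. So $H^*(L\otimes\mathcal E)$ is concentrated in degree zero. The terms of $\mathcal E$ in negative degrees lie in $\cP_{N-1}$. By Lemma \ref{van},
$$H^*\Big(L\otimes\bigotimes_u\Lambda^{j_u}E_u\Big)=H^*(L\otimes\mathcal E),$$
which proves the theorem.
\epf

\section{Special cases}
\label{special}

\subsection{Quot schemes}

Let $l=1$ and $s=s_1$, so that $\F$ is a Grassmannian and $\HQ$ is the Quot scheme studied by Str{\o}mme. It has dimension $nd+s(n-s)$. Setting $z=1$ in (\ref{chen}) shows that its full exceptional collection has length
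$$\binom ns\binom{2s+d-1}{d}.$$
The fiber of $\T$ at a pair of subsheaves $(A,A')$ is $\Hom(A,\oh^n/A')$. Its exterior powers give the projections to the blocks.

\subsection{Complete flags}

Let $s_i=i$ and $l=n-1$. The collection has $\binom n2+2\sum d_i+1$ blocks. The number of objects in $\B_k$ is the coefficient of $z^kt_1^{d_1}\cdots t_{n-1}^{d_{n-1}}$ in
$$\prod_{i=1}^n\frac{1-z^i}{1-z}\ \prod_{1\le i\le j<n}\frac1{(1-t_i\cdots t_jz^{j-i})(1-t_i\cdots t_jz^{j-i+2})}.$$

\subsection{Examples}

\begin{enumerate}
\item For $l=1$ and $s=1$, we have $\HQ=\proj^N$ with $N=n(d+1)-1$. Here $\cP_k=\langle\oh,\ldots,\oh(k)\rangle$, $L=\oh(-N)$ and $M=\oh(-1)$. The block $\B_k$ is generated by $\Omega^k(k)$, as in Beilinson's theorem.

\item For $l=1$ and $d=0$, we have $\T=S^\vee\boxtimes Q$, where $S$ and $Q$ are the tautological bundles of the Grassmannian. The block $\B_k$ is generated by the bundles $\mathbb S_\mu Q^\vee$ with $|\mu|=k$ and $\mu_1\le s$, as in Kapranov's theorem.

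\item For $n=4$, $s=2$ and $d=1$, the Quot scheme has dimension $8$. Its $24$ exceptional objects fall into blocks of sizes $1,2,3,4,4,4,3,2,1$.
\end{enumerate}

\end{document}
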